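\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[A criterion for Lie nilpotency]{A short proof of a criterion for Lie nilpotency of associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $R$ be a unital commutative ring with $\frac13 \in R$ and let $A$ be a unital associative $R$-algebra generated by a set $X$. Dias and Krasilnikov proved that $A$ satisfies the identity $[a_1, \dots , a_n] = 0$ as soon as
\[
[y_1, \dots , y_n] = 0 \quad \mbox{for all} \quad y_1, y_n \in X, \ \ y_2, \dots , y_{n-1} \in X \cup X^2 .
\]
We give a short self-contained proof of their theorem. It is an induction in which one factors out the largest ideal contained in the second Lie centre of $A$. The argument gives slightly more: the same test decides whether a single element of $A$ belongs to a given term of the upper central series of the associated Lie algebra.
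\end{abstract}

\maketitle

\section{Introduction}

Nilpotency of a group or of a Lie algebra can be tested on generators: if the left-normed commutators of length $n$ in the elements of a generating set are trivial, then so are all commutators of length $n$ (see, for instance, \cite{Khukhro97}).

In an associative algebra, put $[a_1, a_2] = a_1 a_2 - a_2 a_1$ and $[a_1, \dots , a_n] = \bigl[ [a_1, \dots , a_{n-1}], a_n \bigr]$. Here the test fails, as the following example from \cite{DiasKras17} shows. The enveloping algebra of the Heisenberg Lie algebra has two generators $a, b$ whose commutator $c = [a,b]$ is central. The commutators of length $3$ in $a$ and $b$ vanish, yet $[a, ab, \dots , ab] = a c^k \ne 0$, where $ab$ occurs $k$ times.

Dias and Krasilnikov found that the test can be repaired by admitting products of two generators. Throughout the paper, $R$ is a unital associative and commutative ring, $A$ is a unital associative $R$-algebra generated by a set $X$, and
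\[
X^2 = \{ x_1 x_2 \mid x_1, x_2 \in X \}, \qquad Y = X \cup X^2 .
\]

\begin{theorem}[{\cite[Theorem 1.1]{DiasKras17}}]
\label{main}
Suppose that $\frac13 \in R$ and $n \ge 2$. Then $[a_1, \dots , a_n] = 0$ for all $a_i \in A$ if and only if
\[
[y_1, \dots , y_n] = 0 \quad \mbox{for all} \quad y_1, y_n \in X, \ \ y_2, \dots , y_{n-1} \in Y .
\]
\end{theorem}

Algebras with an identity $[a_1, \dots , a_n] = 0$ are called \textit{Lie nilpotent}. Their theory goes back to Jennings \cite{Jennings47}, and it received a new impulse from the work of Feigin and Shoikhet \cite{FS07} on lower central series. A basic problem is to find small generating sets for the two-sided ideal $T^{(n)}$ of $A$ generated by all commutators of length $n$. This was done by Latyshev \cite{Latyshev63} for $n = 3$, by Volichenko \cite{Volichenko78} and by Deryabina and Krasilnikov \cite{DK15} for $n = 4$, and by da Costa and Krasilnikov \cite{dCKras13} for $n = 5$. When $\frac13 \in R$, Theorem \ref{main} gives such a set for every $n$.

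\begin{theorem}[{\cite[Theorem 1.2]{DiasKras17}}]
\label{ideal}
Suppose that $\frac13 \in R$ and $n \ge 2$. Then the commutators $[y_1, \dots , y_n]$ with $y_1, y_n \in X$ and $y_2, \dots , y_{n-1} \in Y$ generate $T^{(n)}$ as a two-sided ideal.
\end{theorem}

The aim of this note is to give a short proof of these theorems. For $k \ge 1$, let
\[
Z_k = Z_k(A) = \{ u \in A \mid [u, a_1, \dots , a_k] = 0 \mbox{ for all } a_i \in A \}
\]
be the $k$-th \textit{Lie centre} of $A$. Thus $Z_1$ is the centre of $A$ and $Z_1 \subseteq Z_2$. We deduce Theorems \ref{main} and \ref{ideal} from a statement about one element.

\begin{theorem}
\label{element}
Suppose that $\frac13 \in R$. Let $k \ge 1$ and $u \in A$. If
\[
[u, y_1, \dots , y_{k-1}, x] = 0 \quad \mbox{for all} \quad y_i \in Y, \ x \in X ,
\]
then $u \in Z_k$.
\end{theorem}

Let $H$ be the largest two-sided ideal of $A$ contained in $Z_2$, that is, the sum of all such ideals. Theorem \ref{element} is proved by induction on $k$, passing from $A$ to $A/H$. The induction step rests on the following proposition.

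\begin{proposition}
\label{key}
Suppose that $\frac13 \in R$ and let $u \in A$.
\begin{itemize}
\item[i)] If $[u, y] \in Z_1$ for all $y \in Y$, then $u \in Z_2$.
\item[ii)] If $[u, y] \in Z_2$ for all $y \in Y$, then $[u, x] \in H$ for all $x \in X$.
\end{itemize}
\end{proposition}

Section 2 contains two elementary lemmas. Proposition \ref{key} is proved in Section 3 and the three theorems in Section 4. No result from the literature is used in the proofs.

\medskip
\noindent
\textbf{Remarks.}
1. The only earlier proof of Theorem \ref{main} known to us is the original one. Its longest part finds five families of generators for the ideal generated by $[U, A, A]$, where $U$ is an ideal with given generators \cite[Theorem 1.4]{DiasKras17}. This is combined with the equality $A[T^{(n-2)}, A, A]A = T^{(n)}$, which extends a lemma of Grishin and Pchelintsev \cite[Lemma 2]{GP15}, and the resulting generators of $T^{(n)}$ are then examined family by family. We need neither of these two results, and we do not reprove them. Working in $Z_2$ makes most terms of the commutator expansions vanish, and passing to quotient algebras replaces the search for generators.

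2. Several ingredients are not new. Induction in steps of two is taken from \cite{DiasKras17}. The identities behind Lemma \ref{second} are forms of well-known facts on products of commutators due to Latyshev \cite{Latyshev65} and to Gupta and Levin \cite{GL83}; compare also \cite[Lemma 2.4]{DK18}. Lemma \ref{three} is an abstract form of the argument in \cite[Lemma 2.3 and Corollary 2.4]{Kras13}, which explains the factor $3$ in results of Volichenko \cite{Volichenko78} and of Levin and Sehgal \cite{LS85}. The symmetries used in the proof of Proposition \ref{key} ii) have counterparts in \cite[Lemmas 4.1 and 4.4]{DiasKras17}. For other work on Lie centres, see \cite{SvW15}.

3. It is noted in \cite[Section 1, Remark 5]{DiasKras17} that, if $\frac13 \in R$, $X$ is finite and all finitely generated Lie subalgebras of $A$ are nilpotent, then $A$ is Lie nilpotent. This answers a question of Sysak \cite[Question 3.1]{Sysak10} for such $R$. Our argument gives the same conclusion for every $R$; see the remark at the end of Section 4.

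\section{Preliminaries}

An element of $A$ that commutes with every element of $X$ is central. We use freely the Jacobi identity and the Leibniz rules $[ab, c] = a[b,c] + [a,c]b$ and $[a, bc] = [a,b]c + b[a,c]$. We also need the identity
\begin{equation}
\label{cyclic}
[a, bc] + [b, ca] + [c, ab] = 0 .
\end{equation}
Written as $[ab, c] = [a, bc] + [b, ca]$, it shows, by induction on the length of a word, that every commutator $[a_1, a_2]$ is a linear combination of commutators $[x, a]$ with $x \in X$, $a \in A$. Hence, for each $k \ge 1$,
\begin{equation}
\label{XinZ}
X \subseteq Z_k \quad \Longrightarrow \quad [a_1, \dots , a_{k+1}] = 0 \ \mbox{ for all } a_i \in A .
\end{equation}

\begin{lemma}
\label{second}
Let $z \in Z_2$. Then
\begin{itemize}
\item[i)] $[za, b, c] = [az, b, c] = z[a,b,c]$ for all $a, b, c \in A$;
\item[ii)] $[z, a][b, c, d] = 0$ for all $a, b, c, d \in A$;
\item[iii)] if $z[a,b,c] = 0$ for all $a, b, c \in A$, then $z \in H$.
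\end{itemize}
\end{lemma}

\begin{proof}
All commutators $[z,a]$ are central.

i) We have $0 = [z, bc, a] = [z,b][c,a] + [z,c][b,a]$. Hence the two middle terms on the right-hand side of
\[
[za, b, c] = z[a,b,c] + [z,b][a,c] + [z,c][a,b] + [z,b,c]a
\]
cancel, and the last term is zero. Also $[az, b, c] = [za, b, c]$, because $za - az$ is central.

ii) Since $\bigl[ z, [b,c] \bigr] = [z,b,c] - [z,c,b] = 0$, the product $[z,a][b,c] = \bigl[ z, a[b,c] \bigr]$ is central. Its commutator with $d$ is $[z,a][b,c,d]$.

iii) The elements $z \in Z_2$ with this property form an $R$-submodule. If $z$ is one of them and $a \in A$, then $az, za \in Z_2$ by i), and $za[b,c,d] = az[b,c,d] = 0$ by ii). So this submodule is an ideal contained in $Z_2$.
\end{proof}

The hypothesis $\frac13 \in R$ enters only through the next lemma.

\begin{lemma}
\label{three}
Let $f(x_0, x_1, x_2, x_3)$ be a function of $x_i \in X$ with values in $A$. Suppose that $f$ changes sign when any two of its first three arguments are interchanged, and that
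\begin{equation}
\label{sum}
f(x_0, x_1, x_2, x_3) + f(x_0, x_2, x_3, x_1) + f(x_0, x_3, x_1, x_2) = 0
\end{equation}
for all $x_i \in X$. Then $3f = 0$.
\end{lemma}

\begin{proof}
Fix $x_0, \dots , x_3$ and let $(i,j,k,l)$ run over the even permutations of $(0,1,2,3)$. Two of these with the same last entry differ by a cyclic shift of the first three entries. So $f(x_i, x_j, x_k, x_l)$ depends only on $l$; call it $f_l$. By (\ref{sum}), $f_j + f_k + f_l = 0$, that is, any three of $f_0, f_1, f_2, f_3$ add up to zero. Therefore all four are equal, and $3 f_3 = 0$.
\end{proof}

\section{Proof of Proposition \ref{key}}

In this section $x$ and $x_i$ denote arbitrary elements of $X$, and we write $x' = [u, x]$. In both parts of the proposition, the elements $x'$ and $[u, x_0 x_1] = x_0' x_1 + x_0 x_1'$ lie in $Z_2$. So, by Lemma \ref{second} i),
\begin{equation}
\label{skew}
x_0' [x_1, b, c] + x_1' [x_0, b, c] = [u, x_0 x_1, b, c] = 0 \qquad (b, c \in A) .
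\end{equation}
Thus $x_0'[x_1, x_2, x_3]$ is skew-symmetric in $x_0, x_1$, as well as in $x_1, x_2$. It satisfies (\ref{sum}) by the Jacobi identity, so Lemma \ref{three} gives
\begin{equation}
\label{xxx}
x_0' [x_1, x_2, x_3] = 0 .
\end{equation}

\begin{proof}[Proof of i)]
Now the elements $x'$ are central, so (\ref{xxx}) says that the products $x_0'[x_1, x_2]$ are central too. Moreover,
\[
x_0'[x_1, x] + x_1'[x_0, x] = [u, x_0 x_1, x] = 0 .
\]
Let $w = x_1 \cdots x_m$. Denote by $w_i$ the word obtained from $w$ by deleting the $i$-th letter, and by $w_{ij}$ the word obtained by deleting the $i$-th and $j$-th letters. Moving central factors to the left, we get $[u, w] = \sum_i x_i' w_i$ and
\[
[u, w, x] = \sum_i x_i' [w_i, x] = \sum_{i < j} \bigl( x_i' [x_j, x] + x_j' [x_i, x] \bigr) w_{ij} = 0 .
\]
Hence $[u, w]$ is central for every word $w$, that is, $u \in Z_2$.
\end{proof}

\begin{proof}[Proof of ii)]
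Consider the two-sided ideal
\[
K = \{ t \in A \mid x' a t = 0 \mbox{ for all } x \in X, \ a \in A \} .
\]
By Lemma \ref{second} iii), it suffices to show that $K$ contains all commutators of length $3$. By part i) and (\ref{XinZ}), both applied to $A/K$, it is enough to check this for the commutators $[x_1, x_2, x_3]$ and $[x_1, x_2 x_3, x_4]$. Note that if $t$ is a commutator of length $3$, then $x'at = ax't$ by Lemma \ref{second} ii). So $t \in K$ as soon as $x't = 0$ for all $x \in X$.

By (\ref{xxx}), we have $[x_1, x_2, x_3] \in K$. Hence the commutators $[x_i, x_j]$ are central modulo $K$, and
\[
[x_1, x_2 x_3, x_4] \equiv [x_1, x_2][x_3, x_4] + [x_1, x_3][x_2, x_4] \pmod{K} .
\]
Modulo $K$, the right-hand side does not change under the simultaneous interchanges $x_1 \leftrightarrow x_2$, $x_3 \leftrightarrow x_4$. Therefore
\begin{equation}
\label{swap}
x_0' [x_1, x_2 x_3, x_4] = x_0' [x_2, x_1 x_4, x_3] .
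\end{equation}
Fix $x_4$ and let $f(x_0, x_1, x_2, x_3)$ be the common value in (\ref{swap}). Applying (\ref{skew}) to the left-hand side, we see that $f$ is skew-symmetric in $x_0, x_1$. Applying it to the right-hand side, we see that $f$ is skew-symmetric in $x_0, x_2$. Finally, the left-hand side satisfies (\ref{sum}) by (\ref{cyclic}). By Lemma \ref{three}, $f = 0$. Thus $[x_1, x_2 x_3, x_4] \in K$, as required.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{ideal} and \ref{element}}

\begin{proof}[Proof of Theorem \ref{element}]
We use induction on $k$, for all algebras at once. The case $k = 1$ is clear, and the case $k = 2$ is Proposition \ref{key} i).

Let $k \ge 3$ and let $v = [u, y_1, \dots , y_{k-3}]$ with $y_i \in Y$ (so $v = u$ if $k = 3$). By hypothesis, $[v, y, \tilde y]$ is central for all $y, \tilde y \in Y$. By Proposition \ref{key} i), $[v, y] \in Z_2$ for all $y \in Y$. Then, by Proposition \ref{key} ii), $[v, x] \in H$ for all $x \in X$. This means that the image of $u$ in $A/H$ satisfies the hypothesis of the theorem with $k - 2$ in place of $k$. By induction,
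\[
[u, a_1, \dots , a_{k-2}] \in H \subseteq Z_2 \qquad \mbox{for all } a_i \in A ,
\]
that is, $u \in Z_k$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{ideal}]
The ``only if'' part of Theorem \ref{main} is trivial. Conversely, if the commutators $[y_1, \dots , y_n]$ listed there vanish, then $X \subseteq Z_{n-1}$ by Theorem \ref{element}, and (\ref{XinZ}) gives $[a_1, \dots , a_n] = 0$ for all $a_i \in A$.

For Theorem \ref{ideal}, let $I \subseteq T^{(n)}$ be the ideal generated by the listed commutators. Theorem \ref{main}, applied to $A/I$, gives $T^{(n)} \subseteq I$.
\end{proof}

\noindent
\textbf{Remark.}
Let $R$ be arbitrary and replace $Y$ by $X \cup X^2 \cup X^3$, where $X^3$ is the set of products of three elements of $X$. We claim that, for $k \ge 2$, the hypothesis of Theorem \ref{element} then implies $u \in Z_{2k-2}$.

Let $k = 2$. In the proof of Proposition \ref{key} i), we used $\frac13$ only to show that $x_0'[x_1, x_2]$ is central. This now holds because $u$ commutes with $[x_1, x_2]$, so that $x_0'[x_1, x_2] = [u, x_0 x_1 x_2] - [u, x_0 x_2 x_1]$.

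Let $k > 2$. By the case $k = 2$, each $v = [u, y_1, \dots , y_{k-2}]$ lies in $Z_2$. So $[v, x] \in H$ by Lemma \ref{second} ii) and iii). Induction in $A/H$ gives $[u, a_1, \dots , a_{2k-4}] \in H \subseteq Z_2$ for all $a_i \in A$, and the claim follows.

In view of (\ref{XinZ}), over any $R$ the algebra $A$ is therefore Lie nilpotent whenever the Lie subalgebra generated by $X \cup X^2 \cup X^3$ is nilpotent. This proves the assertion in Remark 3 of the Introduction.

\end{document}
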